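\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[WKB asymptotics for Stark operators]
{A short proof of WKB asymptotics\\ for perturbed Stark operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ and Kiselev proved that the generalized eigenfunctions of a
one-dimensional Stark operator have WKB asymptotics at almost every energy,
for a class of perturbations which includes potentials of size
$O(x^{-\frac14-\epsilon})$ and potentials in $C^{\frac12+\epsilon}$.
We give a short, self-contained proof of their theorem in its full generality.
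The multilinear expansion is replaced by one linear inequality for the dyadic
increments of a Pr\"ufer variable. The only tool needed from harmonic analysis
is the Hausdorff--Young inequality.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Stark operator
\begin{equation}\label{stark}
H_q=-\frac{d^2}{dx^2}-x+q(x)
\end{equation}
in $L^2(\R)$. The term $-x$ models a uniform field, and the perturbation $q$ is
real and locally integrable. The spectrum of $H_0$ is absolutely continuous and
fills the line, and one would like to know how rough, or how slowly decaying,
$q$ can be before this spectrum is lost.

The early results on smoothness, due to Walter \cite{Wal} and to Bentosela et
al.\ \cite{Ben}, required about two bounded derivatives. As for decay, Kiselev
\cite{Ki} showed that any power rate better than $x^{-1/3}$ preserves the
absolutely continuous spectrum. Christ and Kiselev \cite{CK} found the critical
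exponents in both scales, namely $1/2$ for smoothness and $1/4$ for decay, and
constructed a random potential for which both endpoints fail. Killip \cite{Kil}
obtained the spectral conclusion, without asymptotics of solutions, for
$q(x^2)\in L^2$.

Our purpose is to give a simple proof of the main theorem of \cite{CK} and of
its two corollaries. We keep their numbering. All three statements concern
solutions of
\begin{equation}\label{eq}
-u''-xu+q(x)u=Eu,\qquad E\in\R.
\end{equation}
Whenever the spectrum is mentioned, we assume that $H_q$ is in the limit point
case at $-\infty$. This holds, for instance, if $q(x)-x$ is bounded below for
large negative $x$.

\begin{theorem}\label{holder}
Let $q$ be bounded and uniformly H\"older continuous of order $\alpha>1/2$. Then
$\R$ is an essential support of the absolutely continuous part of the spectral
measure of $H_q$. For a.e.~$E$, every solution of \eqref{eq} obeys
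$u=O(x^{-1/4})$ and $u'=O(x^{1/4})$ as $x\to+\infty$.
\end{theorem}

\begin{theorem}\label{decay}
The same conclusions hold if $q(s^2)\in L^p(1,\infty)$ for some $1\le p<2$.
\end{theorem}

The main theorem, from which these follow, describes the solutions explicitly.

\begin{theorem}\label{main}
Let $1\le p<2$ and $q=q_1+q_2$, with $q_1,q_2$ real and $q_2$ locally absolutely
continuous. Suppose that
\[
q_1(s^2),\ \ s^{-1}q_2'(s^2)\ \in\ (L^1+L^p)(1,\infty),
\]
and that $|q_2(x)|\le\zeta x$ for some $\zeta<1$ and all large $x$. Put
\[
k(x,E)=\sqrt{x-q_2(x)+E},\qquad
\phi(x,E)=\int_{x_0}^x\Big[k(y,E)-\frac{q_1(y)}{2k(y,E)}\Big]\,dy.
\]
Then for a.e.~$E$ equation \eqref{eq} has a solution $u_+$ such that, as
$x\to+\infty$,
\begin{equation}\label{wkb}
u_+=k^{-1/2}e^{i\phi}\,(1+o(1)),\qquad u_+'=ik^{1/2}e^{i\phi}\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{remark}
Here $x_0$ is any point beyond which $x-q_2(x)+E\ge1$. Changing the lower limit
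of integration, which is written as $0$ in \cite{CK}, only multiplies $u_+$ by a
constant. The range of $p$ and the form of $\phi$ are those of the proof in
\cite[Section 3]{CK}; the statement there leaves the range implicit and has a
misprint in the second square root.
\end{remark}

In \cite{CK}, the solution $u_+$ is constructed as a series of iterated
integrals. The series is summed by means of the maximal multilinear estimates of
\cite{CK1,CK2}. These require a bound for an oscillatory integral operator,
which is obtained by integrating by parts in $E$ and interpolating. The method
was developed further by Liu \cite{Liu}. For the model case of a Dirac system
with an $L^p$ potential, Oberlin, Seeger, Tao, Thiele and Wright
\cite[Appendices B and C]{OSTTW} found another route. They prove a variational
Menshov--Paley--Zygmund theorem, and then compare the $r$-variation, $r<2$, of a
curve in a Lie group with that of its trace in the Lie algebra; see also
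\cite{OeS}. More recently, Suragan \cite{Su} proved the nonlinear
Hausdorff--Young inequality with constant one, without any expansion. That
inequality bounds the size of the transfer matrix, and almost everywhere
convergence is quoted there from \cite{CK1,CK2}.

Our proof rests on two observations. First, a complex Pr\"ufer variable $Z$
solves a scalar equation whose nonlinearity is bounded and Lipschitz. As a
result, the square sums of its dyadic increments satisfy a \emph{linear}
inequality, which closes by absorption (Section~\ref{pruefer}). No series,
maximal inequality or variation norm estimate is needed, and integrable errors
are handled in the same step. Second, when the classical travel time $t$ is used
as the independent variable, the energy enters the equation only through the
factor $e^{-iEt}$, up to integrable errors (Section~\ref{mainsec}). The
oscillatory integral operator thus becomes the Fourier transform. These two
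sections contain the whole proof of Theorem~\ref{main}. The corollaries are
derived in Section~\ref{spec}.

Several ingredients are borrowed. The partitions into intervals of equal $L^p$
mass, the sum in \eqref{sum} below, and its estimate are due to Christ and
Kiselev \cite{CK1,CK2}. The Liouville and Pr\"ufer transformations are
classical; for their use with decaying potentials see \cite{KLS,Re,CK}.
Estimating an integral by successive refinement of Riemann sums goes back to
Young \cite{Yo} and was applied to differential equations by Lyons \cite{Ly}.
Dyadic and Besov versions appear in \cite{GIP,PT,FS}. Lemma~\ref{key} is an
elementary estimate of this kind. The idea that such estimates can replace the
multilinear series comes from \cite{OSTTW}, which is the closest earlier work.

\section{Convergence of Pr\"ufer variables}\label{pruefer}

We start with the model problem. A dot denotes $d/dt$. If $w=e^Z$ solves the
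Dirac equation $\dot w=f(t)e^{-iEt}\overline w$, then
$\dot Z=f(t)e^{-iEt}e^{-2i\Im Z}$. We need to allow an integrable error in this
equation.

\begin{proposition}\label{model}
Let $1<p<2$, and let $f\in(L^1+L^p)(0,\infty)$ be complex valued. For every $E$
outside a null set depending only on $f$, the following holds. If
$Z:[0,\infty)\to\C$ is locally absolutely continuous and
\begin{equation}\label{modeleq}
\dot Z-f(t)\,e^{-iEt}\,e^{-2i\Im Z}\in L^1(0,\infty),
\end{equation}
then $Z(t)$ has a finite limit as $t\to\infty$.
\end{proposition}

Let $\mu$ be a probability measure on $[0,\infty)$ with a positive density. Let
$\D_m$ be the partition of $[0,\infty)$ into $2^m$ intervals $[a,b)$ of
$\mu$-measure $2^{-m}$; the last of them is unbounded. Each $K\in\D_{n-1}$
splits into a left half $K^-$ and a right half $K^+$ belonging to $\D_n$. For a
function $F$ and a bounded interval $I=[a,b)$, write $\Delta_IF=F(b)-F(a)$, and
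set
\[
V_m(F)=\Big(\sum_{I\in\D_m,\ I\text{ bounded}}|\Delta_IF|^2\Big)^{1/2}.
\]
Let $\pi_n(t)$ be the left endpoint of the member of $\D_n$ containing $t$.
Since $\mu$ charges every interval, $\pi_n(t)\to t$ as $n\to\infty$. Directly
from the definitions,
\begin{equation}\label{step}
F\circ\pi_n-F\circ\pi_{n-1}=\sum_{K\in\D_{n-1}}(\Delta_{K^-}F)\,\chi_{K^+}.
\end{equation}

\begin{lemma}\label{key}
Let $g$ be locally integrable on $[0,\infty)$, and suppose that
$G(t)=\int_0^tg$ satisfies
\begin{equation}\label{sum}
\sum_{m\ge1}m\,V_m(G)<\infty.
\end{equation}
If $Z$ is locally absolutely continuous and $\dot Z=g\,e^{-2i\Im Z}+r$ with
$r\in L^1(0,\infty)$, then $Z(t)$ has a finite limit as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $h=e^{-2i\Im Z}$ and $X(t)=\int_0^tgh$. Since $Z=Z(0)+X+\int_0^tr$, it is
enough to show that $X$ has a limit. Fix $T<\infty$, and define $V_m^T$ in the
same way as $V_m$, using only the intervals contained in $[0,T]$.

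Let $I=[a,b)\in\D_m$ be such an interval. By dominated convergence and
\eqref{step},
\[
\Delta_IX=\lim_{n\to\infty}\int_I g\,(h\circ\pi_n)
=h(a)\,\Delta_IG+\sum_{n>m}\ \sum_{K\in\D_{n-1},\,K\subset I}
\Delta_{K^-}h\ \Delta_{K^+}G.
\]
Here $|h(a)|=1$ and $|\Delta_{K^-}h|\le2|\Delta_{K^-}Z|$. Take the $\ell^2$ norm
over $I$, and bound the $\ell^2$ norm of the double sum by its $\ell^1$ norm.
Each $K$ occurs for at most one $I$, so the Cauchy--Schwarz inequality in $K$
gives
\begin{equation}\label{linear}
V_m^T(X)\le V_m(G)+2\sum_{n>m}V_n^T(Z)\,V_n(G).
\end{equation}

Let $\epsilon_m=\sum_{n\ge m}V_n(G)$, so that $\sum_{m\ge1}\epsilon_m<\infty$ by
\eqref{sum}. Choose $m_0$ with $\epsilon_{m_0}\le1/4$. The quantity
$M=\sup_{m\ge m_0}V_m^T(Z)$ is finite, being at most $\int_0^T|\dot Z|$. By
\eqref{linear},
\[
V_m^T(X)\le(1+2M)\,\epsilon_m\qquad(m\ge m_0).
\]
Since $V_m^T(Z)\le V_m^T(X)+\|r\|_1$, we obtain
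$M\le\frac14(1+2M)+\|r\|_1$, that is, $M\le\frac12+2\|r\|_1$. This bound does
not depend on $T$. Letting $T\to\infty$, we find that
\[
V_m(X)\le(2+4\|r\|_1)\,\epsilon_m\qquad(m\ge m_0),
\]
and hence $\sum_mV_m(X)<\infty$.

By \eqref{step}, $|X\circ\pi_n-X\circ\pi_{n-1}|\le V_n(X)$ everywhere. Thus
$X\circ\pi_n\to X$ uniformly on $[0,\infty)$. Each $X\circ\pi_n$ is constant
near infinity, so $X$ has a finite limit there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
The $L^1$ part of $f$ has no effect on \eqref{modeleq}, so we may assume that
$f\in L^p$. Take $\mu$ with density proportional to $|f(t)|^p+e^{-t}$, and let
$G_E(t)=\int_0^tf(\tau)e^{-iE\tau}\,d\tau$. We use the Hausdorff--Young
inequality $\|\widehat F\|_{L^{p'}(\R)}\le C\|F\|_{L^p(\R)}$, where
$p'=p/(p-1)>2$. With $F=f\chi_I$, it gives
\[
\|\Delta_IG_E\|_{L^{p'}(dE)}\le C\,2^{-m/p}
\]
for each bounded $I\in\D_m$, with $C$ depending only on $f$ and $p$. By the
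triangle inequality in $L^{p'/2}$,
\[
\|V_m(G_E)\|_{L^{p'}(dE)}^2\le\sum_I\|\Delta_IG_E\|_{L^{p'}(dE)}^2
\le C^2\,2^{m(1-2/p)}.
\]
Since $p<2$, the right side decays geometrically. Therefore $\sum_mmV_m(G_E)$
belongs to $L^{p'}(dE)$, and is finite for a.e.~$E$. For such $E$, apply
Lemma~\ref{key} with $g=fe^{-iEt}$.
\end{proof}

\section{Main Theorem}\label{mainsec}

We now bring \eqref{eq} to the form \eqref{modeleq}. A prime denotes $d/dx$.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $p>1$, since $L^1\subset L^1+L^{3/2}$. It suffices to treat
$|E|\le N$ for a fixed $N\ge1$. Choose $x_0\ge1$ such that $|q_2(x)|\le\zeta x$
and $(1-\zeta)x\ge2N$ for $x\ge x_0$, and work on $[x_0,\infty)$. Put
$\kappa(x)=k(x,0)$. Then $\kappa$ and $k=\sqrt{\kappa^2+E}$ are both comparable
to $\sqrt x$.

Regard all functions as functions of the variable
\[
t=\int_{x_0}^x\frac{dy}{\kappa(y)},\qquad\text{so that}\quad
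\frac d{dt}=\kappa\frac d{dx}.
\]
If $x=s^2$, then $dt/ds=2s/\kappa$ is bounded above and below. So $t$ runs over
$[0,\infty)$, and the Lebesgue spaces in $t$ and in $s$ coincide. We have
$\kappa'=(1-q_2')/(2\kappa)$, $s^{-1}\in L^p$, and
$1/x=s^{-2}\in L^1\cap L^\infty$. The hypotheses therefore give
\begin{equation}\label{hyp}
q_1,\ \kappa'\in(L^1+L^p)(dt),\qquad
\rho:=\frac{1+|q_1|+|\kappa'|}{x}\in L^1(dt).
\end{equation}

Let $u\not\equiv0$ be a real solution of \eqref{eq}, which reads
$u''=(q_1-k^2)u$. The function
\[
W=k^{1/2}u-ik^{-1/2}u'
\]
is locally absolutely continuous and never vanishes. Differentiation gives
\[
W'=\frac{k'}{2k}\,\overline W+ikW-\frac{iq_1}{2k}\,(W+\overline W).
\]
Equivalently,
\begin{equation}\label{Weq}
\dot W=i\dot\phi\,W+b\,\overline W,\qquad
\dot\phi=\kappa k-\frac\kappa k\,\frac{q_1}2,\qquad
b=\frac\kappa k\,\frac{k'-iq_1}{2}.
\end{equation}

We compare these coefficients with their values at $E=0$. From
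$k^2=\kappa^2+E$ we get
\[
\frac\kappa k=1+O(1/x),\qquad \kappa k=\kappa^2+\frac E2+O(1/x),\qquad
k'=\frac\kappa k\,\kappa'.
\]
Hence, with $\phi_0=\phi(\cdot,0)$ and $\psi=\phi_0+Et/2$,
\begin{equation}\label{freeze}
\dot\phi=\dot\psi+O(\rho),\qquad b=\tfrac12(\kappa'-iq_1)+O(\rho).
\end{equation}
Write $W=e^{Z+i\psi}$ with $Z$ locally absolutely continuous. Then
$\overline W/W=e^{-2i\psi-2i\Im Z}$, and \eqref{Weq} and \eqref{freeze} yield
\[
\dot Z=f(t)\,e^{-iEt}\,e^{-2i\Im Z}+O(\rho),\qquad
f=\tfrac12(\kappa'-iq_1)\,e^{-2i\phi_0}.
\]
The function $f$ depends neither on $E$ nor on $u$. By \eqref{hyp},
Proposition~\ref{model} applies. So for a.e.~$E\in[-N,N]$, the function $Z$ has
a finite limit for every choice of $u$.

Fix such an $E$. By \eqref{freeze}, $\psi-\phi$ also has a finite limit.
Consequently
\[
c(u)=\lim_{x\to+\infty}We^{-i\phi}=\lim_{x\to+\infty}e^{Z+i(\psi-\phi)}
\]
exists and is not zero. Thus $u\mapsto c(u)$ is an injective real-linear map
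from the two-dimensional space of real solutions to $\C$, and so it is onto.
Choose $u_1,u_2$ with $c(u_1)=1$ and $c(u_2)=-i$. Since $k^{1/2}u=\Re W$ and
$k^{-1/2}u'=-\Im W$, we have
\begin{align*}
k^{1/2}u_1&=\cos\phi+o(1), & k^{-1/2}u_1'&=-\sin\phi+o(1),\\
k^{1/2}u_2&=\sin\phi+o(1), & k^{-1/2}u_2'&=\cos\phi+o(1).
\end{align*}
The solution $u_+=u_1+iu_2$ satisfies \eqref{wkb}.
\end{proof}

\section{Decaying potentials and potentials in $C^{\frac12+\epsilon}$}
\label{spec}

To pass from solutions to the spectrum we use subordinacy theory. A real
solution $u\not\equiv0$ is subordinate at $+\infty$ if
$\int_0^Lu^2\big/\int_0^Lv^2\to0$ as $L\to+\infty$ for every real solution $v$
independent of $u$. The definition at $-\infty$ is analogous. Gilbert \cite{Gi}
proved the following. If both ends are in the limit point case, then the
energies for which at least one end has no subordinate solution form an
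essential support of the absolutely continuous part of the spectral measure.

\begin{proposition}\label{ac}
The hypotheses of Theorem~\ref{main} imply the conclusions of
Theorem~\ref{holder}.
\end{proposition}

\begin{proof}
Let $E$ and $u_+$ be as in Section~\ref{mainsec}. Every real solution
$u\not\equiv0$ equals $\Re(\gamma u_+)$ for some $\gamma\ne0$. The bounds on $u$
and $u'$ follow from \eqref{wkb}, and so does the formula
\[
2u^2=k^{-1}\big(|\gamma|^2+\Re(\gamma^2e^{2i\phi})+o(1)\big).
\]
Now
\[
\frac{e^{2i\phi}}k=\Big(\frac{e^{2i\phi}}{2ik^2}\Big)'
+\frac{q_1-2ik'}{2k^3}\,e^{2i\phi}.
\]
The last term is $O(\rho/\kappa)$, which is integrable in $x$ by \eqref{hyp}.
Hence $\int_{x_0}^Lk^{-1}e^{2i\phi}\,dx$ stays bounded, and
\[
\int_{x_0}^Lu^2\,dx\sim\frac{|\gamma|^2}2\int_{x_0}^L\frac{dx}k\to\infty
\qquad(L\to+\infty).
\]
So $H_q$ is in the limit point case at $+\infty$, and for a.e.~$E$ no solution
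is subordinate there. Gilbert's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
Apply Proposition~\ref{ac} with $q_1=q$ and $q_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holder}]
We may take $\alpha\le1$. On $[1,\infty)$, let $q_2$ be the piecewise linear
function that agrees with $q$ at the points $n^{2/3}$, $n\ge1$. Extend it by a
constant to the left, and put $q_1=q-q_2$. Then $q_2$ is bounded. The spacing of
the nodes near $x$ is comparable to $x^{-1/2}$, so for $x\ge1$
\[
|q_1(x)|\le Cx^{-\alpha/2},\qquad |q_2'(x)|\le Cx^{(1-\alpha)/2}.
\]
Thus $q_1(s^2)$ and $s^{-1}q_2'(s^2)$ are $O(s^{-\alpha})$. They belong to
$L^p(1,\infty)$ for $1/\alpha<p<2$, and Proposition~\ref{ac} applies.
\end{proof}

\begin{remark}
The strict inequality $p<2$ was used only to sum the geometric series in the
proof of Proposition~\ref{model}. Some such restriction is necessary: Denisov
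\cite{Den} has constructed a Dirac system with an $L^2$ potential whose
truncated scattering data diverge at every real energy.
\end{remark}

\end{document}
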